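\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Km}{\mathsf{K}}
\newcommand{\Mm}{\mathsf{M}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Linear finite elements suffice for the $m$th-Laplace equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the clamped $m$th-Laplace equation can be solved, for every $m$ and in every dimension, with continuous piecewise linear functions and no penalty. The system matrix is a principal submatrix of $\Km(\Mm^{-1}\Km)^{m-1}$, where $\Km$ and $\Mm$ are the stiffness and lumped mass matrices of the Poisson equation. On every bounded Lipschitz domain and every shape regular mesh, fitted or not, the $H^1$ error has the optimal order $h$. No regularity of the solution is assumed. With the consistent mass matrix, which gives the direct generalization of the Ciarlet--Raviart method, convergence can fail for every $m\ge3$ on arbitrarily small perturbations of uniform meshes. We also give a penalized method that converges with Lagrange elements of any degree $r\ge1$ and has order $r$ for smooth solutions, whatever the value of $m$.
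\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$ be a bounded Lipschitz domain and let $m\ge2$. The subject of this paper is the clamped problem
\begin{equation}\label{pde}
(-\Delta)^m u=f\quad\text{in }\Omega,\qquad u\in H^m_0(\Omega),
\end{equation}
with a source term $f\in H^{-1}(\Omega)$.

Most finite elements for \eqref{pde} become more complicated as $m$ grows. The conforming elements of Hu, Lin and Wu \cite{HLW} have degree at least $2^d(m-1)+1$. Nonconforming elements \cite{WX}, virtual elements \cite{CH} and the recent staggered discontinuous Galerkin method \cite{CHST} approximate $u$ with degree at least $m$. Schedensack \cite{Sche} and Gallistl \cite{Ga} allow low degree by passing to tensor valued unknowns. Chen, Li and Qiu \cite{CLQ} aimed at a simple implementation and found a $C^0$ interior penalty method that uses only Lagrange elements, Laplacians and gradients. It needs degree $r\ge m$ and a sufficiently large penalty on jumps of derivatives up to order $m-1$. Its order is $r+1-m$.

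The simplest conceivable alternative is the $m$th power of the linear finite element Laplacian. For $m=2$ this is the method of Ciarlet and Raviart \cite{CR}, whose convergence with linear elements was proved by Scholz \cite{Scho}. Eymard, Herbin and Rhoudaf \cite{EHR} treated a related scheme on general meshes, and Stein, Grinspun, Jacobson and Wardetzky \cite{SGJW} obtained the order $3/4$ in $H^1$ on surfaces. Higher powers have long been used in geometric modeling \cite{BK,JTSZ}, but we know of no convergence proof for clamped problems with $m\ge3$ on unstructured meshes. The available results concern other schemes. Bramble and Falk \cite{BF} use additional multiplier spaces on the boundary. For $m=3$, Droniou, Ilyas, Lamichhane and Wheeler \cite{DILW} use two polynomial degrees, a modified multiplier space and a stabilization, while Guo, Zhang and Zou \cite{GZZ} use gradient recovery, with an analysis on translation invariant meshes. The obstacle is consistency. On an irregular mesh the discrete Laplacian of an interpolant has an error of order one, and each further application can multiply this error by $h^{-2}$.

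We prove that the scheme nevertheless converges when the mass matrix is lumped, at a rate that does not depend on $m$. Let $\D^mu$ be $(-\Delta)^{m/2}u$ for even $m$ and $\nabla(-\Delta)^{(m-1)/2}u$ for odd $m$, and let $\D_h^m$ be its discrete counterpart. Theorem~\ref{thm:main} gives
\[
\|u-u_h\|_{H^1}\le Ch\|f\|_{H^{-1}},\qquad
\|\D^mu-\D_h^mu_h\|_{L^2}\le Ch^{1/2}\|f\|_{H^{-1}} .
\]
The mesh need not be quasi-uniform and need not fit $\partial\Omega$. For $f\in L^2$ on a polygon, a mesh graded towards the boundary also gives the best rates of linear elements for $\D^m u$ and for the $L^2$ error, up to logarithms. The proof never applies $\D^m_h$ to an interpolant. Its main tools are a discrete Hardy--Rellich inequality of order $m$, which we derive from unique continuation, and interior estimates for the powers of the discrete Laplacian.

Two further results concern the consistent mass matrix. Theorem~\ref{thm:fail} shows that with it the scheme can fail to converge for every $m\ge3$, even for $u\in C_c^\infty(\Omega)$. Theorem~\ref{thm:high} shows that a penalty of any positive size, involving only element residuals and jumps of first derivatives, gives a convergent method for every degree $r\ge1$. Its order for $\D^mu$ is $r$ instead of $r+1-m$. Compared with \cite{CLQ}, it uses $m$ scalar fields, and this order requires more smoothness of $u$. For $m=d=2$, a stabilized Ciarlet--Raviart method of order $r$ is due to Amara and El Dabaghi \cite{AD}.

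Section~\ref{sec:method} defines the linear method and Section~\ref{sec:analysis} analyzes it. Section~\ref{sec:high} treats arbitrary degree, and Section~\ref{sec:fail} contains the counterexample.

\section{Linear finite element method}\label{sec:method}

We fix the notation, derive the method in Section~\ref{sec:deriv}, and give examples in Section~\ref{sec:ex}.

Put $l=\lfloor m/2\rfloor$, $\D^{2j}=(-\Delta)^j$ and $\D^{2j+1}=\nabla(-\Delta)^j$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ inner product and norm, and $\|\cdot\|_G$ for the $L^2(G)$ norm. Functions are extended by zero to $\R^d$. The source $f$ is regarded as an element of $H^{-1}(\R^d)$, whose norm is $\|\cdot\|_{-1}$. Any extension from $H^{-1}(\Omega)$ may be used. Problem \eqref{pde} then reads $(\D^mu,\D^mv)=\langle f,v\rangle$ for all $v\in H_0^m(\Omega)$. Recall that $\|\D^mv\|=\|\nabla^mv\|$ for $v\in H^m(\R^d)$.

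Let $\T_h$ be a conforming simplicial mesh of a Lipschitz polyhedron $\Omega_h\supseteq\Omega$, with element diameters $h_K$. It is assumed shape regular, and this includes that elements with a common vertex have comparable diameters. Let $\rho(x)=\dist(x,\R^d\setminus\Omega)$ and $0<h\le1/2$. We assume
\begin{equation}\label{mesh}
h_K\le\delta^{1-\gamma}\big(\delta+\min\nolimits_K\rho\big)^{\gamma}\qquad\forall K\in\T_h
\end{equation}
with one of two choices of parameters:
\[
\text{(U)}\quad\gamma=0,\ \delta=h;\qquad\qquad\text{(G)}\quad\gamma=1/2,\ \delta=h^2 .
\]
Case (U) only says that $h_K\le h$. Case (G) describes a mesh graded towards $\partial\Omega$.

Let $V_h$ be the space of continuous piecewise linear functions, $V_h^0=V_h\cap H_0^1(\Omega_h)$, and $\phi_y$ the nodal basis function of the vertex $y$. Let $I$ be nodal interpolation and $\Pi$ the Scott--Zhang projection \cite{SZ}. If $\omega_K$ is the patch of $K$, then
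\begin{equation}\label{sz}
\|v-\Pi v\|_K+h_K\|\nabla(v-\Pi v)\|_K\le Ch_K^i\|\nabla^iv\|_{\omega_K},\qquad i=1,2 .
\end{equation}
The lumped inner product is $(v,w)_h=\int_{\Omega_h}I(vw)$. For $v,w\in V_h$ it satisfies, element by element,
\begin{equation}\label{lump}
\|v\|^2\le(v,v)_h\le(d+2)\|v\|^2,\qquad
|(v,w)_h-(v,w)|\le C\sum_Kh_K^2\|\nabla v\|_K\|\nabla w\|_K .
\end{equation}

\subsection{Derivation of the method}\label{sec:deriv}
Define $A:V_h\to V_h$ by
\[
(Av,w)_h=(\nabla v,\nabla w)\qquad\forall w\in V_h ,
\]
and put $\D_h^{2j}=A^j$, $\D_h^{2j+1}=\nabla A^j$. The matrix of $A$ is $\Mm^{-1}\Km$, where $\Km$ is the stiffness matrix and $\Mm$ is the diagonal lumped mass matrix. Thus $Av(y)$ depends only on the values of $v$ at $y$ and its neighbors.

For $u\in H_0^m(\Omega)$ we have $(-\Delta)^ju\in H^1_0(\Omega)$ whenever $j<m/2$. We impose the same property on $A^ju_h$, up to a boundary layer.

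\begin{definition}\label{def:adm}
A subspace $Z_h\subset V_h$ is \emph{admissible}, with constant $\kappa\ge1$, if
\begin{enumerate}
\item[(Z1)] $\phi_y\in Z_h$ for each vertex $y$ with $\rho(y)\ge\kappa\delta$;
\item[(Z2)] for $v\in Z_h$ and $0\le j<m/2$, the function $A^jv$ belongs to $V_h^0$ and vanishes where $\dist(x,\Omega)\ge\kappa\delta$.
\end{enumerate}
\end{definition}

Given an admissible space, we seek $u_h\in Z_h$ with
\begin{equation}\label{method}
(A^mu_h,v)_h=\langle f,v\rangle\qquad\forall v\in Z_h .
\end{equation}
The operator $A$ is symmetric and nonnegative for $(\cdot,\cdot)_h$, and its kernel consists of the constants. Since $Z_h\subset V_h^0$, problem \eqref{method} is symmetric and positive definite. By \eqref{lump},
\begin{equation}\label{energy}
\|\D_h^mu_h\|^2\le(A^mu_h,u_h)_h=\langle f,u_h\rangle .
\end{equation}

\subsection{Examples of the method}\label{sec:ex}
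\begin{itemize}
\item \emph{Unfitted meshes.} Let $\Omega_h$ contain the $m\delta$-neighborhood of $\Omega$, and let $Z_h=\operatorname{span}\{\phi_y:y\in\Omega\}$. Elements that meet $\R^d\setminus\Omega$ have diameter at most $\delta$. Hence $A^jv$ is supported within distance $(j+1)\delta$ of $\Omega$, and $Z_h$ is admissible with $\kappa=m$. The matrix of \eqref{method} is the principal submatrix of $\Km(\Mm^{-1}\Km)^{m-1}$ that belongs to the vertices in $\Omega$.

\item \emph{Fitted meshes.} Let $\Omega_h=\Omega$ and $Z_h=\{v:A^jv\in V_h^0\text{ for }j<m/2\}$. By \eqref{mesh}, $\delta+\rho$ at most doubles along an edge, so $Z_h$ is admissible with $\kappa=2^m$. For $m=2$ we obtain the lumped Ciarlet--Raviart method. For $m=3$, $u_h$ is the first component of any solution $(w_0,w_1,w_2)\in V_h^0\times V_h^0\times V_h$ of
\begin{align*}
(\nabla w_0,\nabla v)&=(w_1,v)_h&&\forall v\in V_h,\\
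(\nabla w_1,\nabla v)&=(w_2,v)_h,\qquad(\nabla w_2,\nabla v)=\langle f,v\rangle&&\forall v\in V_h^0 .
\end{align*}
\end{itemize}

\section{Analysis}\label{sec:analysis}

We first bound $u$ and $u_h$ near the boundary (Lemmas~\ref{lem:cont} and \ref{lem:hardy}). We then bound the discrete derivatives of $u_h$ up to order $2m-1$ in the interior (Lemma~\ref{lem:int}). These bounds give a second order consistency estimate (Lemma~\ref{lem:cons}), from which Theorem~\ref{thm:main} follows. Constants $C$ depend only on $\Omega$, $m$, $\kappa$ and the shape regularity.

For $t>0$ and $c>1$ define the strips and layers
\[
S_t=\{x\in\R^d:\rho(x)<t\},\qquad L_t^c=\{x:t/c<\rho(x)<ct\}.
\]
Note that $S_t$ contains the exterior of $\Omega$.

\subsection{Estimates near the boundary}
We use two geometric facts. First, there is $c_0\in(0,1)$ such that each ball $B(x,t)$ with $x\in\partial\Omega$ contains a ball of radius $c_0t$ whose distance from $\Omega$ is at least $c_0t$. Second, let $\{x_k\}$ be a maximal $t$-separated subset of $\partial\Omega$. Then the balls $B(x_k,2t)$ cover $\{\dist(x,\partial\Omega)<t\}$, and the balls $B(x_k,6t)\subset S_{6t}$ have overlap bounded in terms of $d$. The Poincar\'e inequality on the balls $B(x_k,2t)$ gives
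\begin{equation}\label{poincare}
\|v\|_{S_t}\le Ct\|\nabla v\|_{S_{2t}}
\end{equation}
for every $v\in H^1(\R^d)$ that vanishes where $\dist(x,\Omega)\ge c_0t$.

The first lemma contains all the regularity that we need. It is proved by the translation method of Savar\'e \cite{Sa}.

\begin{lemma}\label{lem:cont}
Let $z\in H_0^m(\Omega)$ solve $(-\Delta)^mz=g$ in $\Omega$, with $g\in H^{-1}(\R^d)$. For all $t>0$,
\begin{align}
\|\nabla^iz\|_{S_t}&\le Ct^{m-i+1/2}\|g\|_{-1},&&0\le i\le m,\label{cont1}\\
\|\nabla^iz\|_{L_t^4}&\le Ct^{m-i+1/2}\|g\|_{-1},&&0\le i\le2m-1.\label{cont2}
\end{align}
\end{lemma}

\begin{proof}
Let $\|g\|_{-1}=1$, so that $\|z\|_{H^m}\le C$. Cover $\partial\Omega$ by finitely many open sets $O$, each inside a Lipschitz chart. For each there are a smooth cutoff $0\le\theta\le1$ with $\theta=1$ on $O$, a unit vector $e$ and $c>0$, such that $x+te\notin\Omega$ for $x\in S_{ct}\cap\operatorname{supp}\theta$ and small $t$. Then
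\[
z_t=\theta\,z(\cdot+te)+(1-\theta)z
\]
belongs to $H_0^m(\Omega)$ and vanishes on $O\cap S_{ct}$. Since $\|z(\cdot+te)-z\|_{H^{m-1}}\le Ct$, the function $\D^mz_t$ differs from $\theta\,\D^mz(\cdot+te)+(1-\theta)\D^mz$ by at most $Ct$ in $L^2$. Convexity and a change of variables give $\|\D^mz_t\|^2\le\|\D^mz\|^2+Ct$. As $m\ge2$, also $\|z_t-z\|_{H^1}\le Ct$. Therefore
\[
\|\nabla^mz\|_{O\cap S_{ct}}^2\le\|\D^m(z_t-z)\|^2=\|\D^mz_t\|^2-\|\D^mz\|^2-2\langle g,z_t-z\rangle\le Ct .
\]
This proves \eqref{cont1} for $i=m$, the case of large $t$ being trivial. The cases $i<m$ follow from \eqref{poincare}. Finally, $L_t^4$ is empty unless $t\le C$. Interior elliptic regularity, applied on a cover of $L_t^4$ by balls of radius $t/16$, gives $t^i\|\nabla^iz\|_{L_t^4}\le C(\|z\|_{S_{8t}}+t^{2m-1})$ for $i\le2m-1$. Since $2m-1\ge m+1/2$, this yields \eqref{cont2}.
\end{proof}

The next lemma is the discrete Hardy--Rellich inequality. We have no discrete substitute for the identity $\|\D^mv\|=\|\nabla^mv\|$, so we cannot simply iterate \eqref{poincare}. We use unique continuation instead, in a compactness and iteration argument of the kind introduced by Avellaneda and Lin \cite{AL}.

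\begin{lemma}\label{lem:hardy}
Let $\omega(t)=c_1t^{1/2}+c_2$ with $c_1>0$ and $c_2\ge0$. Suppose that $v\in Z_h$ satisfies $\|\D_h^mv\|_{S_t}\le\omega(t)$ for all $t\ge\delta$. Then
\[
\|\D_h^iv\|_{S_t}\le Ct^{m-i}\omega(t)\qquad\text{for }0\le i\le m,\ t\ge\delta .
\]
\end{lemma}

\begin{proof}
Let $V=A^jv$ with $j<m/2$. By (Z2), $V\in H^1(\R^d)$. Fix $x\in\partial\Omega$ and write $B_s=B(x,s)$. Let $t\ge\Lambda\delta$ with $\Lambda$ large. By \eqref{mesh}, the elements meeting $B_{3t}$ have diameter at most $2\Lambda^{-1/2}t$. By (Z2), $V$ vanishes on a ball of radius $c_0t$ inside $B_t$.

\emph{Step 1.} Let $\eta$ be a cutoff with $\eta=1$ on $B_{2.2t}$, $\eta=0$ outside $B_{2.8t}$ and $|\nabla\eta|\le C/t$. On each element,
\[
\|\nabla I(\eta V)\|_K^2=(\nabla V,\nabla I(\eta^2V))_K-\frac12\sum_{y,y'}(\nabla\phi_y,\nabla\phi_{y'})_K\,(\eta(y)-\eta(y'))^2\,V(y)V(y').
\]
The last sum is bounded by $Ct^{-2}\|V\|_K^2$. Summing over $K$ and using the definition of $A$, we get
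\begin{equation}\label{cacc}
\|\nabla V\|_{B_{2t}}\le C\big(t^{-1}\|V\|_{B_{3t}}+t\|AV\|_{B_{3t}}\big).
\end{equation}

\emph{Step 2.} We claim that for each $\varepsilon>0$ there is $\Lambda$, independent of the mesh, of $x$ and of $V$, such that
\begin{equation}\label{three}
\|V\|_{B_t}\le\varepsilon\|V\|_{B_{3t}}+\Lambda t^2\|AV\|_{B_{3t}}\qquad\text{for }t\ge\Lambda\delta .
\end{equation}
Otherwise, take a counterexample for each $\Lambda=n$ and rescale it to $x=0$, $t=1$. This gives functions $V_n$ with
\[
\|V_n\|_{B_1}=1,\qquad\|V_n\|_{B_3}\le1/\varepsilon,\qquad\|AV_n\|_{B_3}\le1/n,
\]
on meshes whose size in $B_3$ tends to zero. By \eqref{cacc}, a subsequence converges to some $W$, weakly in $H^1(B_2)$ and strongly in $L^2(B_2)$. For $\varphi\in C_c^\infty(B_2)$,
\[
(\nabla V_n,\nabla\varphi)=(\nabla V_n,\nabla(\varphi-I\varphi))+(AV_n,I\varphi)_h\longrightarrow0 .
\]
Here we used that the test functions in the definition of $A$ need not vanish on $\partial\Omega_h$. So $W$ is harmonic in the whole ball $B_2$. Each $V_n$ vanishes on a ball of radius $c_0$ in $B_1$, so $W$ vanishes on an open set. Hence $W=0$, which contradicts $\|W\|_{B_1}=1$.

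\emph{Step 3.} Suppose that $\|AV\|_{S_t}\le Ct^k\omega(t)$ for all $t\ge\delta$, where $0\le k\le m$. Summing the squares of \eqref{three} over the balls $B(x_k,2t)$ of the cover gives
\[
\|V\|_{S_t}\le C_d\,\varepsilon\|V\|_{S_{6t}}+C\Lambda t^{k+2}\omega(t),\qquad t\ge\Lambda\delta,
\]
where $C_d$ depends only on $d$. The number $Q=\sup_{t\ge\Lambda\delta}\|V\|_{S_t}/(t^{k+2}\omega(t))$ is finite and satisfies $Q\le6^{k+3}C_d\,\varepsilon Q+C\Lambda$. We fix $\varepsilon=6^{-m-4}/C_d$ and obtain $\|V\|_{S_t}\le Ct^{k+2}\omega(t)$. Summing the squares of \eqref{cacc} then gives $\|\nabla V\|_{S_t}\le Ct^{k+1}\omega(t)$. Both bounds extend to $\delta\le t<\Lambda\delta$, because the strips are nested.

The assertion for $A^lv$ is the hypothesis if $m$ is even. If $m$ is odd, it follows from \eqref{poincare} for $t\ge\kappa\delta/c_0$, and then for all $t\ge\delta$. Applying Step 3 with $j=l-1,\dots,0$ completes the proof.
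\end{proof}

\subsection{Interior estimates}
We may assume $f\ne0$. From now on
\[
E=\|\D^mu-\D_h^mu_h\|,\qquad\omega(t)=t^{1/2}\|f\|_{-1}+E,\qquad U_j=A^ju_h\quad(0\le j<m).
\]
The unknown error $E$ will be absorbed at the end. By \eqref{cont1} we have $\|\D_h^mu_h\|_{S_t}\le C\omega(t)$, so Lemma~\ref{lem:hardy} gives
\begin{equation}\label{strip}
\|u_h\|_{S_t}+t\|\nabla u_h\|_{S_t}\le Ct^m\omega(t),\qquad t\ge\delta .
\end{equation}
The elements meeting $S_{8t}$ have diameter at most
\[
H_t=\delta^{1-\gamma}(\delta+8t)^\gamma .
\]
Let $t_0$ be a fixed multiple of $\delta$ such that $t_0\ge8\kappa\delta$ and $H_t\le t/1000$ for $t\ge t_0$. In the next three lemmas $t_0\le t\le2\operatorname{diam}\Omega$. By (Z1) and \eqref{method},
\begin{equation}\label{top}
(\nabla U_{m-1},\nabla\chi)=\langle f,\chi\rangle
\end{equation}
for every $\chi\in V_h$ whose nodal values vanish outside $L_t^8$.

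\begin{lemma}\label{lem:int}
We have $\|\D_h^iu_h\|_{L_t^4}\le Ct^{m-i}\omega(t)$ for $0\le i\le2m-1$.
\end{lemma}

\begin{proof}
Let $\sigma(x)=\dist(x,\R^d\setminus L_t^8)$. All sums below run over the elements that meet $L_t^8$. Put
\[
d_K=h_K+\max\nolimits_K\sigma,\qquad Y_i^2=\sum_Kd_K^{2i}\|\D_h^iu_h\|_K^2,\qquad X=t^m\omega(t).
\]
Then $d_K\le Ct$, and $d_K\ge t/8$ if $K$ meets $L_t^4$. It suffices to prove $Y_i\le CX$.

Since $A$ is local, $h_K^i\|\D_h^iu_h\|_K$ is bounded by $C$ times the $L^2$ norm of $u_h$ on $m$ layers of elements around $K$. These lie in $S_{Ct}$. By \eqref{strip},
\begin{equation}\label{inverse}
\sum_Kh_K^{2i}\|\D_h^iu_h\|_K^2\le CX^2,\qquad0\le i\le2m-1 .
\end{equation}
In particular $Y_0\le CX$. For $i\ge1$ let $\eta=\sigma^{2i}$ and $\eta_K=\min_K\eta$. Since $\sigma$ is $1$-Lipschitz, we have for $U\in V_h$
\begin{equation}\label{weight}
d_K^{2i}\le C(\eta_K+h_K^{2i}),\qquad\|\nabla I(\eta U)-\eta_K\nabla U\|_K\le Cd_K^{2i-1}\|U\|_K .
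\end{equation}
If $i=2j$, then
\[
\sum_K\eta_K\|U_j\|_K^2\le(U_j,I(\eta U_j))_h=(\nabla U_{j-1},\nabla I(\eta U_j))\le CY_{i-1}(Y_i+Y_{i+1}).
\]
If $i=2j+1$, then
\[
\sum_K\eta_K\|\nabla U_j\|_K^2\le(\nabla U_j,\nabla I(\eta U_j))+CY_{i-1}Y_i .
\]
For $j<m-1$, the first term on the right equals $(U_{j+1},I(\eta U_j))_h\le CY_{i-1}Y_{i+1}$. For $j=m-1$, by \eqref{top}, it equals
\[
\langle f,I(\eta U_j)\rangle\le Ct^{2m-1}\|f\|_{-1}(Y_{i-1}+Y_i)\le CX(Y_{i-1}+Y_i).
\]
Together with \eqref{inverse} and \eqref{weight}, this shows
\begin{align*}
Y_i^2&\le CY_{i-1}(Y_i+Y_{i+1})+CX^2,\qquad1\le i\le2m-2,\\
Y_{2m-1}&\le C(Y_{2m-2}+X).
\end{align*}
By Young's inequality and induction on $i$, the first line gives $Y_i\le\varepsilon Y_{i+1}+C_\varepsilon X$ for every $\varepsilon>0$ and $i\le2m-2$. The second line then gives $Y_{2m-1}\le CX$, and the other bounds follow.
\end{proof}

\subsection{Consistency}
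For $s>0$ equip $H^1(\R^d)$ with the norm $\|\chi\|_{1,s}=(\|\nabla\chi\|^2+s^{-2}\|\chi\|^2)^{1/2}$, and let $\|\cdot\|_{-1,s}$ be the dual norm. Clearly
\begin{equation}\label{dual}
\|g\|_{-1,s}\le s\|g\|,\qquad\|g\|_{-1,s}\le\max(1,s)\|g\|_{-1}.
\end{equation}
In this subsection $H=H_t$.

\begin{lemma}\label{lem:sat}
Let $\psi\in H^1(\R^d)$ be supported in $L_t^4$.
\begin{enumerate}
\item[(a)] $\|\psi-\Pi\psi\|_{1,H}\le C\|\Delta\psi\|_{-1,H}$.
\item[(b)] If $\psi\in V_h$ and $|(\nabla\psi,\nabla\chi)|\le M\|\chi\|_{1,H}$ for all $\chi\in V_h^0$, then $\|\Delta\psi\|_{-1,H}\le CM$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $s\ge H$ let $W=(1-s^2\Delta)^{-1}\psi$ on $\R^d$, $e=\psi-W$ and $N_s=\|\Delta\psi\|_{-1,s}$. The Fourier transform shows that
\[
N_s^2=\|e\|_{1,s}^2=(\nabla\psi,\nabla e),\qquad s\|\nabla^2W\|\le N_s,\qquad N_H\le N_s .
\]
For (a), take $s=H$. The function $\psi-\Pi\psi=(e-\Pi e)+(W-\Pi W)$ is supported in $L_t^5$, and \eqref{sz} gives the bound.

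For (b), let $\eta$ be a cutoff with $\eta=1$ on $L_t^5$, support in $L_t^6$ and $|\nabla\eta|\le C/t$. Since $\Pi\psi=\psi$, we have $e=\Pi(\eta e)+\eta(\Pi W-W)$ on $L_t^4$. By \eqref{sz},
\[
N_s^2=(\nabla\psi,\nabla e)\le M\|\Pi(\eta e)\|_{1,H}+N_s\|\eta(\Pi W-W)\|_{1,s}\le C\frac sHMN_s+C\frac HsN_s^2 .
\]
Choosing for $s$ a large fixed multiple of $H$ proves (b).
\end{proof}

Put $U_m=f$ and define the residuals
\[
R_j(\psi)=(\nabla U_j,\nabla\psi)-\langle U_{j+1},\psi\rangle,\qquad0\le j\le m-1 .
\]

\begin{lemma}\label{lem:cons}
Let $M_j=Ht^{m-2j-2}\omega(t)$ for $j\le m-2$, and let $M_{m-1}=Ht^{-m}\omega(t)+\|f\|_{-1,H}$. If $\psi\in H^1(\R^d)$ vanishes outside $L_t^2$, then
\[
|R_j(\psi)|\le CM_j\big(\|\Delta\psi\|_{-1,H}+Ht^{-1}\|\nabla\psi\|\big).
\]
\end{lemma}

\begin{proof}
Let $\eta$ be a smooth cutoff with $\eta=1$ on $L_t^{5/2}$, support in $L_t^3$ and $|\nabla^i\eta|\le Ct^{-i}$. Put $V=I(\eta U_j)$. For $\chi\in V_h^0$,
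\[
(\nabla(\eta U_j),\nabla\chi)-(\nabla U_j,\nabla(\eta\chi))=-(2\nabla\eta\cdot\nabla U_j+U_j\Delta\eta,\chi).
\]
We replace the two products by their interpolants. For this we use the superapproximation estimate \cite{NS}
\[
\|\nabla(\eta U-I(\eta U))\|_K\le Ch_K(t^{-1}\|\nabla U\|_K+t^{-2}\|U\|_K),\qquad U\in V_h,
\]
and the inverse estimate $h_K\|\nabla\chi\|_K\le C\|\chi\|_K$. The result is
\[
|(\nabla V,\nabla\chi)-(\nabla U_j,\nabla I(\eta\chi))|\le C\big(t^{-1}\|\nabla U_j\|_{L_t^4}+t^{-2}\|U_j\|_{L_t^4}\big)\|\chi\| .
\]
The term $(\nabla U_j,\nabla I(\eta\chi))$ equals $(U_{j+1},I(\eta\chi))_h$ if $j\le m-2$, and $\langle f,I(\eta\chi)\rangle$ if $j=m-1$. Also $\|I(\eta\chi)\|_{1,H}\le C\|\chi\|_{1,H}$. Lemma~\ref{lem:int} therefore gives $|(\nabla V,\nabla\chi)|\le CM_j\|\chi\|_{1,H}$, and Lemma~\ref{lem:sat}(b) gives $\|\Delta V\|_{-1,H}\le CM_j$.

Since $U_j=V$ on the support of $\psi-\Pi\psi$, Lemmas~\ref{lem:int} and \ref{lem:sat}(a) yield
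\[
|R_j(\psi-\Pi\psi)|\le CM_j\|\psi-\Pi\psi\|_{1,H}\le CM_j\|\Delta\psi\|_{-1,H}.
\]
Finally, $R_{m-1}(\Pi\psi)=0$ by \eqref{top}. For $j\le m-2$, \eqref{lump} and Lemma~\ref{lem:int} give
\[
|R_j(\Pi\psi)|=|(U_{j+1},\Pi\psi)_h-(U_{j+1},\Pi\psi)|\le CH^2t^{m-2j-3}\omega(t)\|\nabla\psi\| .\qedhere
\]
\end{proof}

\subsection{Error analysis}

\begin{theorem}\label{thm:main}
Let $m\ge2$ and $d\ge1$, let $\Omega\subset\R^d$ be a bounded Lipschitz domain, and let $Z_h$ be admissible. Let $u$ and $u_h$ solve \eqref{pde} and \eqref{method}. In case {\rm(U)},
\begin{equation}\label{resU}
\|u-u_h\|_{H^1(\R^d)}\le Ch\|f\|_{-1},\qquad\|\D^mu-\D_h^mu_h\|\le Ch^{1/2}\|f\|_{-1}.
\end{equation}
In case {\rm(G)}, if $f\in L^2(\R^d)$, then $\|u-u_h\|_{H^1(\R^d)}\le Ch\|f\|$ and
\begin{equation}\label{resG}
\|u-u_h\|\le Ch^2|\log h|\,\|f\|,\qquad\|\D^mu-\D_h^mu_h\|\le Ch|\log h|^{1/2}\|f\| .
\end{equation}
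\end{theorem}

\begin{proof}
Let $\|g\|_{-1}\le1$, let $z\in H_0^m(\Omega)$ solve $(-\Delta)^mz=g$, and put
\[
b=(\D^mz,\D_h^mu_h),\qquad\Gamma(g)=|b-\langle f,z\rangle|+|b-\langle g,u_h\rangle| .
\]
Since $\langle g,u\rangle=\langle f,z\rangle$,
\begin{equation}\label{red1}
|\langle g,u-u_h\rangle|\le\Gamma(g).
\end{equation}
We normalize $\|f\|_{-1}=1$ in case (U) and $\|f\|=1$ in case (G). Then $g=f$ is allowed, and \eqref{energy} gives
\begin{equation}\label{red2}
E^2\le\langle f,u\rangle+\langle f,u_h\rangle-2(\D^mu,\D_h^mu_h)\le\Gamma(f).
\end{equation}

To estimate $\Gamma(g)$, choose smooth functions $\zeta_t$ with $\zeta_t=0$ for $\rho\le t/2$, $\zeta_t=1$ for $\rho\ge t$, and $|\nabla^i\zeta_t|\le Ct^{-i}$. Put $\zeta=\zeta_{t_0}$ and $\theta_t=\zeta_t-\zeta_{2t}$. Then
\[
z=(1-\zeta)z+\sum_t\theta_tz,
\]
where $t$ runs over the numbers $2^kt_0\le2\operatorname{diam}\Omega$ with $k\ge0$.

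\emph{The layers.} Let $\varphi=\theta_tz$. It vanishes outside $L_t^2$, and by \eqref{cont2}, $\|\nabla^i\varphi\|\le Ct^{m-i+1/2}$ for $i\le2m-1$. Put $B_j=\langle(-\Delta)^{m-j}\varphi,U_j\rangle$ for $0\le j\le m$, and $\psi_j=(-\Delta)^{m-1-j}\varphi$ for $0\le j<m$. Then
\[
B_0=\langle(-\Delta)^m\varphi,u_h\rangle,\quad B_l=(\D^m\varphi,\D_h^mu_h),\quad B_m=\langle f,\varphi\rangle,\quad B_j-B_{j+1}=R_j(\psi_j).
\]
For $j\ge1$, \eqref{dual} gives
\[
\|\Delta\psi_j\|_{-1,H_t}+H_tt^{-1}\|\nabla\psi_j\|\le CH_tt^{2j-m+1/2}.
\]
For $j=0$ the same bound holds with the additional term $C\|g\|_{-1,H_t}$. Indeed, $(-\Delta)^m\varphi-\theta_tg$ contains derivatives of $z$ of order at most $2m-1$, so its $L^2$ norm is at most $Ct^{-m+1/2}$. We apply Lemma~\ref{lem:cons} and use $t^{m-2}\le C$ to obtain
\begin{equation}\label{layer}
\begin{split}
|B_l-B_0|+|B_l-B_m|&\le C\Gamma_t,\\
\Gamma_t&:=H_t^2t^{-3/2}\omega(t)+H_t\,\omega(t)\|g\|_{-1,H_t}+H_t\,t^{1/2}\|f\|_{-1,H_t}.
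\end{split}
\end{equation}

\emph{The boundary strip.} By \eqref{cont1},
\[
|(\D^m((1-\zeta)z),\D_h^mu_h)|+|\langle f,(1-\zeta)z\rangle|\le C\delta^{1/2}\omega(\delta)+C\delta^{m-1/2}\|f\|_{-1}\le C\delta^{1/2}\omega(\delta).
\]
The function $q=(-\Delta)^m(\zeta z)-\zeta g$ is supported in $\{t_0/2\le\rho\le t_0\}$, and $\|q\|\le C\delta^{-m+1/2}$ by \eqref{cont2}. So \eqref{strip} gives
\[
|\langle g-(-\Delta)^m(\zeta z),u_h\rangle|=|\langle g,(1-\zeta)u_h\rangle-(q,u_h)|\le C(\delta^{m-1}+\delta^{1/2})\,\omega(\delta).
\]
Adding these two bounds to the sum of \eqref{layer} over $t$, we find
\begin{equation}\label{gamma}
\Gamma(g)\le C\delta^{1/2}\omega(\delta)+C\sum_t\Gamma_t .
\end{equation}
The sum has at most $C|\log h|$ terms, and $\omega(t)\le t^{1/2}+E$.

\emph{Case} (U). Here $H_t=\delta=h$. By \eqref{dual} and \eqref{gamma},
\[
\Gamma(g)\le C(h+h^{1/2}E)+C\sum_t\big(h^2t^{-1}+h^2t^{-3/2}E+ht^{1/2}+hE\big)\le C(h+h^{1/2}E).
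\]
Now \eqref{red2} gives $E\le Ch^{1/2}$. Hence $\Gamma(g)\le Ch$, and \eqref{red1} completes the proof of \eqref{resU}.

\emph{Case} (G). Here $\delta=h^2$, $H_t^2\le9h^2t$ and $\|f\|_{-1,H_t}\le H_t$. If $\|g\|\le1$, then also $\|g\|_{-1,H_t}\le H_t$. In that case $\Gamma_t\le Ch^2(1+t^{-1/2}E)$, so that
\[
\Gamma(g)\le C(h^2|\log h|+hE).
\]
Thus \eqref{red2} and \eqref{red1} give \eqref{resG}. If only $\|g\|_{-1}\le1$, the bound for $\Gamma(g)$ has the additional term $C\sum_tH_t\,\omega(t)\le Ch$. This gives the $H^1$ estimate.
\end{proof}

The order $h$ in $H^1$ is the best possible for linear elements. The order $h^{1/2}$ in \eqref{resU} cannot be improved in general either. For example, let $m$ be even, $\Omega=(-1,1)$ and $u=(1-x^2)^m$, and use a uniform unfitted mesh. Then $\D^mu$ jumps at $\pm1$, so its $L^2$ distance from $V_h$ is at least $ch^{1/2}$.

On a polygon, a fitted mesh of type (G) needs only $N=O(h^{-2}|\log h|)$ vertices. Up to logarithms, \eqref{resG} then gives the rates $N^{-1}$ for $u$ and $N^{-1/2}$ for $\D^mu$, for every $m$ and regardless of reentrant corners.

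\section{A penalized method of arbitrary order}\label{sec:high}

In this section $\Omega=\Omega_h$ is a Lipschitz polyhedron, $h=\max_Kh_K$ and $f\in L^2(\Omega)$. The spaces $V_h$ and $V_h^0$ now consist of Lagrange elements of any degree $r\ge1$, and there is no lumping. We solve a chain of $m$ Poisson problems and determine the missing boundary values by minimization.

Let $X_h$ be the set of all $w=(w_0,\dots,w_{m-1})\in V_h^m$ such that $w_j\in V_h^0$ for $j<m/2$ and
\begin{equation}\label{chain}
(\nabla w_j,\nabla\chi)=(w_{j+1},\chi)\qquad\forall\chi\in V_h^0,\quad0\le j<m,
\end{equation}
where $w_m=f$. This affine space is parametrized by the boundary values of the $w_j$ with $j\ge m/2$. Let $\sigma(w)=w_l$ for even $m$ and $\sigma(w)=\nabla w_l$ for odd $m$. With $F$ running over the interior faces and $[\cdot]$ denoting the jump, put
\[
P(w)^2=\sum_{j=l}^{m-1}\Big(\sum_Kh_K^2\|\Delta w_j+w_{j+1}\|_K^2+\sum_Fh_F\|[\partial_\nu w_j]\|_F^2\Big).
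\]
For a fixed $\tau>0$, the method is to
\begin{equation}\label{pen}
\text{minimize}\quad J(w)=\|\sigma(w)\|^2+\tau P(w)^2\quad\text{over }w\in X_h .
\end{equation}
With Lagrange multipliers for \eqref{chain}, this is a sparse linear system. Constants may now depend on $r$ and $\tau$ as well.

\begin{theorem}\label{thm:high}
For all $m\ge2$, $r\ge1$ and $\tau>0$, problem \eqref{pen} has a unique solution $w$, and
\[
\|u-w_0\|_{H^1(\Omega)}+\|\D^mu-\sigma(w)\|\longrightarrow0\qquad\text{as }h\to0 .
\]
If $u\in H^{2m-1+r}(\Omega)$, this error is at most $Ch^r\|u\|_{H^{2m-1+r}(\Omega)}$.
\end{theorem}

\begin{proof}
Suppose that $f=0$ and $J(w)=0$. Then $w_l=0$. The element residuals give $w_j=0$ for $j>l$, and \eqref{chain} gives $w_j=0$ for $j<l$. So $J$ is a strictly convex quadratic on $X_h$ and has a unique minimizer.

Let $u_j=(-\Delta)^ju$ and $\alpha_h=\sum_{j<m/2}\inf_{\chi\in V_h^0}\|\nabla(u_j-\chi)\|$. For $v\in X_h$ put $R_j(\varphi)=(\nabla v_j,\nabla\varphi)-(v_{j+1},\varphi)$. This functional vanishes on $V_h^0$. The standard bounds for residual estimators \cite{Ve} state that
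\begin{equation}\label{apost}
\sum_{j\ge l}\|R_j\|_{H^{-1}(\Omega)}\le CP(v),\qquad P(v)\le C\Big(\sum_{j\ge l}\|R_j\|_{H^{-1}(\Omega)}+\operatorname{osc}\Big),
\end{equation}
where $\operatorname{osc}^2=\sum_Kh_K^2\inf_{p\in P_r(K)}\|f-p\|_K^2$. If $u_{i-1}\in H_0^2(\Omega)$, then $(\chi,u_i)=(\nabla\chi,\nabla u_{i-1})$ for all $\chi\in V_h$. Using this repeatedly, together with $\|\D^mu\|^2=(f,u)$, we obtain
\[
(\sigma(v)-\D^mu,\D^mu)=(\nabla v_l,\nabla u_{m-1-l})-(f,u)=\sum_{j=l}^{m-1}R_j(u_{m-1-j}).
\]
By \eqref{apost}, the modulus of this expression is at most $C\alpha_hP(v)$. Hence
\[
\big|J(v)-\|\D^mu\|^2-\|\sigma(v)-\D^mu\|^2-\tau P(v)^2\big|\le\tfrac\tau2P(v)^2+C\alpha_h^2 .
\]
The minimality of $w$ now bounds $\|\D^mu-\sigma(w)\|$. C\'ea's lemma for \eqref{chain} with $j=l-1,\dots,0$ then gives
\begin{equation}\label{quasi}
\|u-w_0\|_{H^1(\Omega)}+\|\D^mu-\sigma(w)\|\le C\Big(\alpha_h+\inf_{v\in X_h}\big(\|\D^mu-\sigma(v)\|+P(v)\big)\Big).
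\end{equation}

Consider any $\tilde u_l,\dots,\tilde u_{m-1}\in H^1(\Omega)$ with $-\Delta\tilde u_j=\tilde u_{j+1}$ and $\tilde u_m=f$, where $\tilde u_l\in H_0^1(\Omega)$ if $m$ is odd. Let $v\in X_h$ have the boundary values of $\Pi\tilde u_j$ for $j\ge l$, and put $\beta_h=\sum_{j=l}^{m-1}\|\tilde u_j-\Pi\tilde u_j\|_{H^1(\Omega)}$. C\'ea's lemma, applied for $j=m-1,\dots,l$, gives $\|\tilde u_j-v_j\|_{H^1(\Omega)}\le C\beta_h$. Then \eqref{apost} gives $P(v)\le C(\beta_h+\operatorname{osc})$. So the right side of \eqref{quasi} is at most
\begin{equation}\label{final}
C\big(\alpha_h+\beta_h+\operatorname{osc}+\|\D^mu-\sigma(\tilde u)\|\big).
\end{equation}
If $u\in H^{2m-1+r}(\Omega)$, we take $\tilde u_j=u_j$ and obtain the bound $Ch^r\|u\|_{H^{2m-1+r}(\Omega)}$.

In general the first three terms of \eqref{final} tend to zero for each fixed $\tilde u$. It remains to make the last one small. Let $u^s$ solve \eqref{pde} on the $s$-neighborhood $\Omega^s$ of $\Omega$, with $f$ extended by zero. Since $\Omega$ is Lipschitz, the spaces $H_0^m(\Omega^s)$ decrease to $H_0^m(\Omega)$ as $s\to0$. Hence $u^s\to u$ in $H^m(\R^d)$. By interior regularity, $u^s\in H^{2m}(\Omega)$. Take $\tilde u_j=(-\Delta)^ju^s$. If $m$ is odd, replace $\tilde u_l$ by its projection onto $H_0^1(\Omega)$ in the Dirichlet inner product. This preserves $\Delta\tilde u_l$ and does not increase $\|\nabla(\tilde u_l-u_l)\|_\Omega$. In both cases $\|\D^mu-\sigma(\tilde u)\|\le\|\D^m(u-u^s)\|$, which is arbitrarily small.
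\end{proof}

\section{A counterexample for the consistent mass matrix}\label{sec:fail}

We return to linear elements on fitted meshes and use neither lumping nor a penalty. Define $\hat A$ by $(\hat Av,w)=(\nabla v,\nabla w)$ for all $w\in V_h$. Let $\hat Z_h=\{v:\hat A^jv\in V_h^0\text{ for }j<m/2\}$, and let $\hat u_h\in\hat Z_h$ solve
\[
(\hat A^m\hat u_h,v)=(f,v)\qquad\forall v\in\hat Z_h .
\]
For $m=2$ this is the Ciarlet--Raviart method. The operator $\hat A$ is not local, so the proof of \eqref{inverse} does not apply to it.

\begin{theorem}\label{thm:fail}
Let $\Omega=(0,1)^2$ and $m\ge3$. There is a nonzero solution $u\in C_c^\infty(\Omega)$ of \eqref{pde} with the following property. The vertices of the uniform meshes with spacing $h=1/n$ and diagonals in the direction $(1,1)$ can be moved by arbitrarily small distances so that
\[
\liminf_{h\to0}\|u-\hat u_h\|\ge\|u\| .
\]
\end{theorem}

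\begin{proof}
Let $v_0=\hat u_h$ and $v_1=\hat A\hat u_h$. Both lie in $V_h^0$, because $m\ge3$. For $V\in V_h^0$ the Poincar\'e inequality gives $\|V\|_{H^1}\le C\|\hat AV\|$. Iterating this and using the discrete equation, we get
\begin{equation}\label{stab}
\|v_0\|_{H^1}+\|v_1\|\le C\|f\| .
\end{equation}
We identify functions with their nodal vectors, and in this proof $\Mm$ denotes the consistent mass matrix. Then $\Km v_0=\Mm v_1$, including the rows of the boundary vertices.

\emph{Step 1: a dependent equation.} Let $a=\sqrt2+\sqrt3$, $b=(1+\sqrt3)/\sqrt2$, $\alpha=ab$ and $\beta=-a/b$. Then
\[
\alpha+\alpha^{-1}+\beta+\beta^{-1}=(a-a^{-1})(b-b^{-1})=4,\qquad\alpha\beta+(\alpha\beta)^{-1}=-10 .
\]
Put $w(ih,jh)=\alpha^i\beta^j$. At each interior vertex $y$ of the uniform mesh,
\begin{align*}
(\Km w)(y)&=(4-\alpha-\alpha^{-1}-\beta-\beta^{-1})\,w(y)=0,\\
(\Mm w)(y)&=\tfrac{h^2}{12}\big(6+\alpha+\alpha^{-1}+\beta+\beta^{-1}+\alpha\beta+(\alpha\beta)^{-1}\big)w(y)=0 .
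\end{align*}
So on the uniform mesh $w^T\Km v=w^T\Mm v=0$ for every vector $v$ that vanishes on the boundary.

\emph{Step 2: the perturbation.} Fix a nonzero $\theta\in C_c^\infty(\Omega)$ and let $h$ be small. Move each vertex $y$ to $y+\varepsilon h\,\theta(y)w(y)^{-1}(1,0)$, keeping $y$ as its label. Let $\Km'$ and $\Mm'$ be the derivatives of the matrices $\Km_\varepsilon$ and $\Mm_\varepsilon$ at $\varepsilon=0$. On the perturbed mesh $w^T(\Km_\varepsilon v_0-\Mm_\varepsilon v_1)=0$. We divide by $\varepsilon$ and use Step 1 and \eqref{stab}. For fixed $h$ and all sufficiently small $\varepsilon>0$, the displacements are at most $h^2$ and
\begin{equation}\label{hidden}
|w^T(\Km'v_0-\Mm'v_1)|\le h .
\end{equation}

Let $s$ run over $0$, $\pm(1,0)$, $\pm(0,1)$, $\pm(1,1)$. The derivatives are linear in the displacement, and $w(y+hs)/w(y)$ depends only on $s$. So there are numbers $p_s$, $q_s$, independent of $h$ and $y$, with
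\[
w^T\Km'v=\sum_y\theta(y)\sum_sp_s\,v(y+hs),\qquad w^T\Mm'v=h^2\sum_y\theta(y)\sum_sq_s\,v(y+hs).
\]
Here $p_s$ is the derivative of $(\nabla\phi_s,\nabla w)$ when $h=1$ and only the origin moves, to $(\varepsilon,0)$.

For this single motion, let $\ell$ be an affine function. By the divergence theorem, $(\nabla\ell,\nabla w)$ does not depend on $\varepsilon$. Differentiating and using $(\Km w)(0)=0$, we find $\sum_sp_s\ell(s)=0$. Thus
\begin{equation}\label{moments}
\sum_sp_s=0,\qquad\sum_sp_s\,s=0 .
\end{equation}

Two triangles contribute to $p_{(1,1)}$. On the one with vertices $(\varepsilon,0)$, $(1,0)$, $(1,1)$ we have $\nabla\phi_{(1,1)}=(0,1)$ and $\partial_2w=\alpha(\beta-1)$, and the area is $(1-\varepsilon)/2$. On the one with vertices $(\varepsilon,0)$, $(1,1)$, $(0,1)$ we have $\nabla\phi_{(1,1)}=(1,\varepsilon)$ and $\nabla w=(\beta(\alpha-1),\beta-1+O(\varepsilon))$, and the area is $1/2$. Hence $p_{(1,1)}=-(\alpha-1)(\beta-1)/2$. Reflection in the origin gives $p_{(-1,-1)}=(\alpha-1)(\beta-1)/(2\alpha\beta)$. Therefore
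\begin{equation}\label{mixed}
\sum_sp_s\,s_1s_2=-\tfrac12(\alpha-1)(\beta-1)\big(1-(\alpha\beta)^{-1}\big)\ne0 .
\end{equation}

\emph{Step 3: the limit.} Let $q=\sum_sq_s$. Summation by parts, Taylor expansion of $\theta$, \eqref{moments} and \eqref{stab} give
\[
w^T\Km'v_0=\Big(v_0,\tfrac12\sum_sp_s(s\cdot\nabla)^2\theta\Big)+O(h),\qquad w^T\Mm'v_1=q\,(v_1,\theta)+O(h).
\]
Moreover $(v_1,\theta)=(\nabla v_0,\nabla I\theta)+O(h)=-(v_0,\Delta\theta)+O(h)$. So \eqref{hidden} becomes
\[
(\hat u_h,L\theta)=O(h),\qquad L=\tfrac12\sum_sp_s(s\cdot\nabla)^2+q\Delta .
\]
By \eqref{mixed}, the constant coefficient operator $L$ is not zero. Since $\theta$ has compact support, $L\theta\ne0$. Neither $L$ nor $\theta$ depends on $f$, so we may take $u=L\theta$ and $f=(-\Delta)^mu$. Then $\|u-\hat u_h\|\,\|u\|\ge(u-\hat u_h,u)=\|u\|^2+O(h)$.
\end{proof}

\section{Conclusion}

The order of the equation \eqref{pde} places no restriction on the degree of a scalar Lagrange discretization. Linear elements with a lumped mass matrix converge with optimal order in $H^1$ for every $m$, on every bounded Lipschitz domain and without a penalty. Elements of degree $r$ reach order $r$ for smooth solutions once the residuals of the Poisson problems are penalized. With neither device, linear elements can fail for every $m\ge3$. We have not estimated how the constants grow with $m$ and $d$, and we have not treated inhomogeneous boundary data or curved surfaces.

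\begin{thebibliography}{99}
\bibitem{AD} M. Amara and F. El Dabaghi, \emph{An optimal $C^0$ finite element algorithm for the 2D biharmonic problem: theoretical analysis and numerical results}, Numer. Math. 90 (2001), 19--46.
\bibitem{AL} M. Avellaneda and F.-H. Lin, \emph{Compactness methods in the theory of homogenization}, Comm. Pure Appl. Math. 40 (1987), 803--847.
\bibitem{BK} M. Botsch and L. Kobbelt, \emph{An intuitive framework for real-time freeform modeling}, ACM Trans. Graph. 23 (2004), 630--634.
\bibitem{BF} J. H. Bramble and R. S. Falk, \emph{A mixed-Lagrange multiplier finite element method for the polyharmonic equation}, RAIRO Mod\'el. Math. Anal. Num\'er. 19 (1985), 519--557.
\bibitem{CLQ} H. Chen, J. Li and W. Qiu, \emph{A $C^0$ interior penalty method for $m$th-Laplace equation}, arXiv:2110.10517.
\bibitem{CH} L. Chen and X. Huang, \emph{Nonconforming virtual element method for $2m$th order partial differential equations in $\R^n$}, Math. Comp. 89 (2020), 1711--1744.
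\bibitem{CHST} L. Chen, X. Huang, Y. Sun and S. Tian, \emph{Hybridizable staggered discontinuous Galerkin methods for polyharmonic equations on polytopes}, arXiv:2607.00831.
\bibitem{CR} P. G. Ciarlet and P.-A. Raviart, \emph{A mixed finite element method for the biharmonic equation}, in Mathematical Aspects of Finite Elements in Partial Differential Equations, Academic Press, 1974, 125--145.
\bibitem{DILW} J. Droniou, M. Ilyas, B. P. Lamichhane and G. E. Wheeler, \emph{A mixed finite element method for a sixth-order elliptic problem}, arXiv:1710.02663.
\bibitem{EHR} R. Eymard, R. Herbin and M. Rhoudaf, \emph{Approximation of the biharmonic problem using P1 finite elements}, J. Numer. Math. 19 (2011), 1--26.
\bibitem{Ga} D. Gallistl, \emph{Stable splitting of polyharmonic operators by generalized Stokes systems}, Math. Comp. 86 (2017), 2555--2577.
\bibitem{GZZ} H. Guo, Z. Zhang and Q. Zou, \emph{A $C^0$ linear finite element method for sixth order elliptic equations}, arXiv:1804.03793.
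\bibitem{HLW} J. Hu, T. Lin and Q. Wu, \emph{A construction of $C^r$ conforming finite element spaces in any dimension}, Found. Comput. Math. 24 (2024), 1941--1977.
\bibitem{JTSZ} A. Jacobson, E. Tosun, O. Sorkine and D. Zorin, \emph{Mixed finite elements for variational surface modeling}, Comput. Graph. Forum 29 (2010), 1565--1574.
\bibitem{NS} J. A. Nitsche and A. H. Schatz, \emph{Interior estimates for Ritz--Galerkin methods}, Math. Comp. 28 (1974), 937--958.
\bibitem{Sa} G. Savar\'e, \emph{Regularity results for elliptic equations in Lipschitz domains}, J. Funct. Anal. 152 (1998), 176--201.
\bibitem{Sche} M. Schedensack, \emph{A new discretization for $m$th-Laplace equations with arbitrary polynomial degrees}, SIAM J. Numer. Anal. 54 (2016), 2138--2162.
\bibitem{Scho} R. Scholz, \emph{A mixed method for 4th order problems using linear finite elements}, RAIRO Anal. Num\'er. 12 (1978), 85--90.
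\bibitem{SZ} L. R. Scott and S. Zhang, \emph{Finite element interpolation of nonsmooth functions satisfying boundary conditions}, Math. Comp. 54 (1990), 483--493.
\bibitem{SGJW} O. Stein, E. Grinspun, A. Jacobson and M. Wardetzky, \emph{A mixed finite element method with piecewise linear elements for the biharmonic equation on surfaces}, arXiv:1911.08029.
\bibitem{Ve} R. Verf\"urth, \emph{A Posteriori Error Estimation Techniques for Finite Element Methods}, Oxford University Press, 2013.
\bibitem{WX} M. Wang and J. Xu, \emph{Minimal finite element spaces for $2m$-th-order partial differential equations in $\R^n$}, Math. Comp. 82 (2013), 25--43.
\end{thebibliography}

\end{document}
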